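\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\NP}{\mbox{\rm NP}}
\newcommand{\TPTP}{\mbox{\sf TPTP}}
\newcommand{\CTP}{\mbox{\sf 3CTP}}
\newcommand{\pO}{\mathsf{O}}
\newcommand{\pN}{\mathsf{N}}
\newcommand{\pS}{\mathsf{S}}
\newcommand{\pW}{\mathsf{W}}
\newcommand{\pE}{\mathsf{E}}
\newcommand{\pX}{\mathsf{X}}
\newcommand{\pNW}{\mathsf{NW}}
\newcommand{\pNE}{\mathsf{NE}}
\newcommand{\pSW}{\mathsf{SW}}
\newcommand{\pSE}{\mathsf{SE}}

\begin{document}

\title{A Short Proof that Tile-Packing Tomography is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In tile-packing tomography, a connected set $T$ of grid cells is fixed, and one
asks whether disjoint translates of $T$ can be placed in a grid so that
prescribed numbers of them start in each row and each column. Chrobak, D\"urr,
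Gu\'{\i}\~nez, Lozano and Thang proved that this problem is {\NP}-complete
unless $T$ is a bar. Their reduction from 3-color tomography treats four classes
of tiles separately. We give a simpler reduction, in which each color is encoded
by at most two copies of $T$ and one $3\times 3$ table of weights establishes
correctness for every tile. We also give a short proof that 3-color tomography
is {\NP}-hard, so the only result we assume is the strong {\NP}-completeness of
numerical 3-dimensional matching.
\end{abstract}


\section{Introduction}

A typical question of discrete tomography is whether some arrangement of objects
in a grid agrees with given counts along rows and columns. When the objects are
single cells, this is the classical problem of finding a 0-1 matrix with given
line sums. This paper is about larger objects, all of one shape, which must not
overlap.

The cell $(i,j)\in\mathbb{Z}^2$ lies in row $i$ and column $j$, with $i$
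increasing downwards and $j$ to the right. Two cells are adjacent if they share a
side. A \emph{tile} is a finite nonempty set $T$ of cells that is connected under
adjacency, placed so that its top row and its leftmost column both have index
$0$. A tile contained in one row or in one column is a \emph{bar}. The translate
$T+P$ is the \emph{copy of $T$ at position $P$}. A \emph{$T$-packing} of the
$m\times n$ grid is a set $D$ of positions whose copies are pairwise disjoint and
lie in $[0,m)\times[0,n)$. Its \emph{projections} are the vectors $r$ and $s$
given by
\[
  r_i = |\{j : (i,j)\in D\}|, \qquad s_j = |\{i : (i,j)\in D\}|.
\]
Each tile $T$ defines a decision problem.

\begin{description}
\item[Tile Packing Tomography Problem ($\TPTP(T)$):]
Given $r\in\mathbb{N}^m$ and $s\in\mathbb{N}^n$, does the $m\times n$ grid have a
$T$-packing with projections $r,s$?
\end{description}

The problem is solvable in polynomial time for a single cell~\cite{Ryser} and,
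more generally, for bars~\cite{DGRR,Picouleau}. Hardness was first proved for two
specific tiles~\cite{CCDW}, and then for rectangles with both sides at least
$2$~\cite{DGM}. Chrobak, D\"urr, Gu\'{\i}\~nez, Lozano and Thang~\cite{CDGLT}
settled all remaining tiles. Our purpose is to give a simpler proof of their
theorem.

\begin{theorem}[\cite{CDGLT}]\label{thm:main}
If the tile $T$ is not a bar, then $\TPTP(T)$ is {\NP}-complete.
\end{theorem}

The proof in~\cite{CDGLT}, the only earlier one we know, reduces from 3-color
tomography by replacing each colored cell with a small packing. Its main task is
to exclude unintended packings. For this it divides the tiles into four classes
and gives a separate counting argument for each, involving packings of up to four
copies and, in one class, a list of nine candidates.

We keep the replacement scheme, which goes back to~\cite{DGRR,CCDW,DGM}, and the
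idea from~\cite{CDGLT} of starting with an extremal pair of overlapping copies.
The simplification comes from a different encoding of the colors. One color is a
single copy of $T$, and each of the other two is a pair of copies that both
overlap that single copy. The shape of $T$ leaves one two-way choice, concerning
the position of one copy. For either choice, the same table of weights excludes
all unintended packings.

Section~\ref{sec:tools} introduces conflicts and weights.
Section~\ref{sec:structure} gives the reduction, assuming three packings with
certain properties, and Section~\ref{sec:construction} constructs these packings.
At that point Theorem~\ref{thm:main} is proved from the same premise as
in~\cite{CDGLT}, namely the {\NP}-hardness of 3-color tomography~\cite{DGM}.
Section~\ref{sec:colors}, which a reader who accepts that premise may skip, gives
a short proof of it as well.


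\section{Main Tools}\label{sec:tools}

\paragraph{Conflicts.}
Two distinct positions $P,Q$ \emph{conflict} if $T+P$ and $T+Q$ overlap, that is,
if $P-Q$ is the difference of two cells of $T$. Thus conflict depends only on
$\pm(P-Q)$, and each position conflicts with finitely many others. When no grid
is specified, a \emph{packing} is any finite set of positions no two of which
conflict.

\paragraph{Weights.}
Given a number $u_i$ for each row and a number $v_j$ for each column, let the
\emph{weight} of position $(i,j)$ be $u_i+v_j$. The total weight of a packing
with projections $r,s$ is then
\begin{equation}\label{eq:weight}
  \sum_i u_i r_i + \sum_j v_j s_j ,
\end{equation}
so it is determined by the projections. This standard observation underlies the
additive sets of Fishburn, Lagarias, Reeds and Shepp~\cite{FLRS}. The Ryser-type
lemma of~\cite{CDGLT} is a special case of it.


\section{General Proof Structure}\label{sec:structure}

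We reduce from the following problem, whose colors are $R$, $G$ and $B$.

\begin{description}
\item[3-Color Tomography Problem ($\CTP$):]
Given $r^c\in\mathbb{N}^m$ and $s^c\in\mathbb{N}^n$ for each color $c$, is there
an $m\times n$ matrix of colors in which, for all $c,x,y$, color $c$ occurs
$r^c_x$ times in row $x$ and $s^c_y$ times in column $y$?
\end{description}

\begin{theorem}[D\"urr, Gu\'{\i}\~nez and Matamala~\cite{DGM}]\label{thm:colors}
$\CTP$ is {\NP}-hard.
\end{theorem}

The colors will be encoded by three packings $D^R,D^G,D^B$. Let $I$ be the set of
rows, and $J$ the set of columns, that contain a position of at least one of
them. We need two properties.

\begin{description}
\item{\emph{Requirement 1:}}
$|D^R|=|D^G|=2$ and $|D^B|=1$. Some row contains one position of $D^G$ and none
of $D^R\cup D^B$. Some column contains one position of $D^R$ and none of
$D^G\cup D^B$.

\item{\emph{Requirement 2:}}
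For some choice of row and column weights, each $D^c$ has weight $3$, and every
packing $D\subseteq I\times J$ of weight at least $3$ has the same projections as
some $D^c$.
\end{description}

By~(\ref{eq:weight}), Requirement~2 implies that no packing in $I\times J$ has
weight greater than $3$.

\begin{lemma}\label{lem:reduction}
If $T$ has three packings that satisfy Requirements 1 and 2, then $\TPTP(T)$ is
{\NP}-hard.
\end{lemma}

\begin{proof}
After a common translation, all three are $T$-packings of a $k\times\ell$ grid,
for some constants $k,\ell$. Let $\bar r^c\in\mathbb{N}^k$ and
$\bar s^c\in\mathbb{N}^\ell$ be the projections of $D^c$.

Take an $m\times n$ instance of $\CTP$. We may assume that $\sum_c r^c_x=n$ for
all $x$, that $\sum_c s^c_y=m$ for all $y$, and that for each $c$ the sums
$\sum_x r^c_x$ and $\sum_y s^c_y$ have a common value $n_c$. Any other instance
is negative and can be mapped to a fixed negative instance. Divide the
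$mk\times n\ell$ grid into $mn$ \emph{blocks} of size $k\times\ell$, and
prescribe the projections
\[
  r_{xk+i}=\sum_c r^c_x\,\bar r^c_i, \qquad
  s_{y\ell+j}=\sum_c s^c_y\,\bar s^c_j
  \qquad (0\le i<k,\ 0\le j<\ell).
\]
These can be computed in polynomial time.

$(\Rightarrow)$ If a matrix $M$ solves the $\CTP$ instance, place $D^{M_{xy}}$ in
block $(x,y)$ for all $x,y$. The result is a $T$-packing with projections $r,s$.

$(\Leftarrow)$ Let $D$ be a $T$-packing with projections $r,s$. Let $D_{xy}$ be
the set of its positions in block $(x,y)$, in coordinates relative to that block.
Since $r_{xk+i}=0$ for $i\notin I$ and $s_{y\ell+j}=0$ for $j\notin J$, we have
$D_{xy}\subseteq I\times J$. So each $D_{xy}$ has weight at most $3$.
By~(\ref{eq:weight}), the weights of these $mn$ packings add up to
\[
  \sum_{x,i}u_i\,r_{xk+i}+\sum_{y,j}v_j\,s_{y\ell+j}
  \;=\;\sum_c n_c\Bigl(\sum_i u_i\bar r^c_i+\sum_j v_j\bar s^c_j\Bigr)
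  \;=\;3\sum_c n_c\;=\;3mn .
\]
Hence each $D_{xy}$ has weight exactly $3$, and so has the projections of some
$D^c$. Set $M_{xy}=c$.

Suppose that color $c$ occurs $t^c$ times in row $x$ of $M$. Then
$\sum_c t^c\bar r^c=\sum_c r^c_x\bar r^c$ and $\sum_c t^c=n=\sum_c r^c_x$. In the
first equation, the coordinate of the row named in Requirement~1 gives
$t^G=r^G_x$, and the sum of all coordinates gives $2n-t^B=2n-r^B_x$. Therefore
$t^c=r^c_x$ for all three colors. The columns are handled in the same way, with
$R$ in place of $G$. Thus $M$ solves the $\CTP$ instance.
\end{proof}


\section{Construction of Block Packings}\label{sec:construction}

Let $T$ be a tile that is not a bar. Reflecting or transposing the grid turns
$T$-packings into packings by the reflected or transposed tile, and only
reindexes their projections. We are therefore free to reflect or transpose $T$.


\subsection{Nine Positions}

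Call a pair $(p,q)$ of nonzero integers an \emph{elbow} if the positions $(0,0)$,
$(p,0)$ and $(0,q)$ conflict pairwise. The tile contains two horizontally
adjacent cells and two vertically adjacent cells. As it is connected, some
horizontal pair shares a cell with some vertical pair. The differences of these
three cells show that one of $(\pm1,\pm1)$ is an elbow.

Choose an elbow $(p,q)$ with $|p|+|q|$ as large as possible, and reflect $T$ so
that $p,q>0$. Let $a$ and $b$ be the largest integers for which $(a,0)$ and
$(0,b)$ conflict with $(0,0)$. Then $a\ge p$ and $b\ge q$. We use only the nine
positions in rows $-a,0,p$ and columns $-b,0,q$, which we name after the points
of the compass:
\[
\begin{array}{r|ccc}
      & -b   & 0   & q    \\ \hline
  -a  & \pNW & \pN & \pNE \\
   0  & \pW  & \pO & \pE  \\
   p  & \pSW & \pS & \pSE
\end{array}
\]
The word \emph{neighbors} will refer to this $3\times3$ array.

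\begin{lemma}\label{lem:nine}
\begin{itemize}
\item[(i)] Horizontal and vertical neighbors conflict, and so do $\pS$ and $\pE$.
\item[(ii)] $\{\pN,\pS\}$ and $\{\pW,\pE\}$ are packings.
\item[(iii)] If $\pW$ conflicts with $\pS$ and $\pN$ conflicts with $\pE$, then
all diagonal neighbors conflict.
\end{itemize}
\end{lemma}

\begin{proof}
Horizontal and vertical neighbors differ by $(0,b)$, $(0,q)$, $(a,0)$ or $(p,0)$,
so (i) follows from the choice of $p,q,a,b$. Part (ii) holds because $a+p>a$ and
$b+q>b$. In (iii), both $(p,-b)$ and $(-a,q)$ are elbows, so the maximality of
$p+q$ forces $b=q$ and $a=p$. The array is then evenly spaced, and diagonal
neighbors differ by $\pm(\pS-\pE)$ or $\pm(\pS-\pW)$.
\end{proof}


\subsection{The Packings and Their Weights}

Transposing $T$ exchanges the pairs $\{\pW,\pS\}$ and $\{\pN,\pE\}$. By
Lemma~\ref{lem:nine}, we may thus assume that one of the following holds, and we
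define a position $\pX$ accordingly:
\begin{itemize}
\item $\pW$ does not conflict with $\pS$, and we put $\pX=\pW$;
\item all neighbors conflict, diagonal ones included, and we put $\pX=\pN$.
\end{itemize}
For example, the tile $\{(0,0),(0,1),(1,0)\}$ and the $2\times2$ square both have
$p=q=a=b=1$, with $\pX=\pW$ for the former and $\pX=\pN$ for the latter. Define
\[
  D^R=\{\pW,\pE\}, \qquad D^G=\{\pX,\pS\}, \qquad D^B=\{\pO\}.
\]
These are packings, by Lemma~\ref{lem:nine}(ii) and the choice of $\pX$. They
satisfy Requirement~1, with row $p$ and column $q$. The set $I\times J$ is the
whole array if $\pX=\pN$, and its lower two rows if $\pX=\pW$.

Give the rows of the array weights $1,2,0$ and its columns weights $0,1,-1$. All
other rows and columns get weight $0$. The nine positions then have the following
weights:
\[
\begin{array}{ccc}
  \pNW & \pN & \pNE \\
  \pW  & \pO & \pE  \\
  \pSW & \pS & \pSE
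\end{array}
\qquad\longmapsto\qquad
\begin{array}{rrr}
  1 & \phantom{-}2 &  0 \\
  2 &            3 &  1 \\
  0 &            1 & -1
\end{array}
\]

\begin{lemma}\label{lem:weights}
With these weights, $D^R,D^G,D^B$ satisfy Requirement~2.
\end{lemma}

\begin{proof}
Each $D^c$ has weight $3$. Let $D\subseteq I\times J$ be a packing of weight at
least $3$, and let $D^+$ be the set of its positions of positive weight. Every
position of positive weight in $I\times J$ belongs to one of the two sets
\[
  \{\pO,\pS,\pE\} \qquad\text{and}\qquad
  \{\pO,\pW,\pN,\pNW\}\cap(I\times J),
\]
and within each set all positions conflict. (When $\pX=\pW$, the second set is
just $\{\pO,\pW\}$.) So $D^+$ contains at most one position from each. To reach
weight $3$, it must be $\{\pO\}$, or consist of one of $\pS,\pE$ and one of
$\pW,\pX$. If $\pX=\pN$, the pairs $\{\pW,\pS\}$ and $\{\pN,\pE\}$ are excluded
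as diagonal neighbors. Hence $D^+=D^c$ for some $c$.

As $D^+$ has weight exactly $3$, we have $\pSE\notin D$. Only $\pSW$ and $\pNE$
remain to be considered. If $\pX=\pN$, each of them is a neighbor of a position
in $D^c$, so $D=D^c$. If $\pX=\pW$, then $\pNE\notin I\times J$, and $\pSW$
conflicts with $\pW$, which belongs to both $D^R$ and $D^G$. So either $D=D^c$ or
$D=\{\pO,\pSW\}$, and the latter has the same projections as $\{\pW,\pS\}=D^G$.
\end{proof}

For $\pX=\pW$, the packings $D^R$, $D^G$ and $\{\pO,\pSW\}$ have counterparts in
the last case of~\cite{CDGLT}. There the third color is the analogue of
$\{\pW\}$. Using $\{\pO\}$ instead is what lets the same weights work for
$\pX=\pN$.

Lemmas~\ref{lem:reduction} and~\ref{lem:weights} show that $\TPTP(T)$ is
{\NP}-hard. It belongs to {\NP}, because a packing has at most $mn$ positions and
can be checked in polynomial time. This proves Theorem~\ref{thm:main}.


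\section{Hardness of the 3-Color Problem}\label{sec:colors}

Theorem~\ref{thm:colors} was proved in~\cite{DGM} by a reduction from Vertex
Cover that uses a long chain of gadgets. We show here that it also follows from
one weighted count. Staircases of two colors appear already in~\cite{DGM}. The
idea of confining all freedom to a plane on which three coordinates have constant
sum is borrowed from Brunetti, Del Lungo and Gerard~\cite{BDG}, who used it for
three-dimensional lattice sets.

\begin{description}
\item[Numerical 3-Dimensional Matching:]
We are given an integer $K$, in unary, and three lists $A_0,A_1,A_2$, each of $d$
integers from $[0,K]$, whose $3d$ entries add up to $dK$. Can the entries be
partitioned into $d$ triples, each having one entry from each list and sum $K$?
\end{description}
This problem is {\NP}-complete~\cite[Problem SP16]{GJ}. (The conditions on the
range and the total exclude only instances that are trivially negative.)

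\begin{proof}[Proof of Theorem~\ref{thm:colors}]
Identify the colors with $0,1,2$, taken modulo $3$, and let $\mu_c(j)$ be the
number of occurrences of $j$ in $A_c$. For every triple of nonnegative integers
with sum $K$, create $d$ rows labeled by that triple. Write $(x_0,x_1,x_2)$ for
the label of row $x$. The matching instance is positive exactly when some set $Y$
of rows satisfies
\begin{equation}\label{eq:matching}
  |\{x\in Y : x_c=j\}|=\mu_c(j) \qquad\text{for all $c$ and $j$.}
\end{equation}

Create a column $(c,j)$ for each color $c$ and each integer $j\in[0,K]$. Let
$M^0$ be the matrix whose entry in row $x$ and column $(c,j)$ is $c$ if $j<x_c$,
and $c+1$ if $j\ge x_c$. Our $\CTP$ instance prescribes the color counts of
$M^0$, except that column $(c,j)$ must have $\mu_c(j)$ more entries of color $c$
and $\mu_c(j)$ fewer of color $c+1$. No count becomes negative, since at least
$d$ rows have $x_c=j$. The instance can be computed in polynomial time.

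$(\Rightarrow)$ Let $Y$ satisfy~(\ref{eq:matching}). For each $x\in Y$ and each
$c$, change the entry of $M^0$ in row $x$ and column $(c,x_c)$ from $c+1$ to $c$.
Such a row loses and gains one entry of each color, and by~(\ref{eq:matching})
the column counts change as prescribed.

$(\Leftarrow)$ Let $M$ be a solution. Like $M^0$, it has only the colors $c$ and
$c+1$ in column $(c,j)$. Let $\delta(x,c,j)$ be $1$, $-1$ or $0$ according as the
entry in row $x$ and column $(c,j)$ changes to $c$, changes to $c+1$, or stays
the same, when we pass from $M^0$ to $M$. The definition of $M^0$ and the
prescribed column counts give
\begin{equation}\label{eq:delta}
  (j-x_c)\,\delta(x,c,j)\ge0
  \qquad\text{and}\qquad
  \sum_x\delta(x,c,j)=\mu_c(j).
\end{equation}
The count of color $c$ in row $x$ changes by
$\sum_j\delta(x,c,j)-\sum_j\delta(x,c-1,j)$, which must be zero. So
$z_x=\sum_j\delta(x,c,j)$ does not depend on $c$, and
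$\sum_x z_x=\sum_j\mu_0(j)=d$. Consequently
\[
  \sum_{x,c,j}(j-x_c)\,\delta(x,c,j)
  \;=\;\sum_{c,j}j\,\mu_c(j)-\sum_x(x_0+x_1+x_2)\,z_x
  \;=\;dK-dK\;=\;0 .
\]
All terms on the left are nonnegative, so $\delta(x,c,j)=0$ whenever $j\ne x_c$.
Thus $z_x=\delta(x,c,x_c)$ for every $c$. This number is $0$ or $1$, because the
corresponding entry of $M^0$ is $c+1$. By the equation in~(\ref{eq:delta}), the
set $Y=\{x : z_x=1\}$ satisfies~(\ref{eq:matching}).
\end{proof}


\end{document}
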